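\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lone}{\ell^1(\Sigma)}
\newcommand{\fs}{c_{00}(\Sigma)}
\newcommand{\Xf}{X_{\mathrm{fin}}}
\newcommand{\Fourier}{\mathfrak{F}}
\newcommand{\Zeroes}{\mathcal{Z}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral synthesis for discrete group actions]{Spectral synthesis for the involutive Banach algebra of a discrete group action}
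\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be an action of a discrete group $G$ on a compact Hausdorff space $X$, with crossed product Banach algebra $\lone$. For $G=\Z$, de Jeu and Tomiyama proved that $\lone$ has spectral synthesis exactly when the action is free. We prove that, for every $G$, spectral synthesis holds when all essential stabilisers are finite. This condition is also necessary for a class of groups that contains all abelian groups, all finitely generated groups of polynomial growth, and all hyperbolic groups. For abelian $G$ we determine the hulls of the closed ideals, and show that a hull is a set of synthesis for $\lone$ if and only if it is one for the commutative algebra $C(X)\widehat\otimes\ell^1(G)$. Necessity does require a hypothesis on $G$: the algebra $\ell^1(\SL_\infty(\Q))$ has spectral synthesis, and in general spectral synthesis is not an invariant of the transformation groupoid.
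\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $G$ be a discrete abelian group. Spectral synthesis holds for $\ell^1(G)$ if each closed ideal can be recovered from the common zeroes of the Fourier transforms of its elements. By Malliavin's theorem \cite{M}, \cite[Theorem~7.6.1]{R}, this happens only for finite $G$, and for infinite $G$ there are even closed ideals that are not self-adjoint \cite[Theorem~7.7.1]{R}. For a noncommutative involutive Banach algebra, characters are replaced by representations on Hilbert spaces. We say that \emph{spectral synthesis holds} if every closed ideal is the kernel of an involutive representation.

An action $\Sigma$ of a discrete group $G$ on a compact Hausdorff space $X$ gives rise to such an algebra, the crossed product $\lone=\ell^1(G,C(X))$. For $G=\Z$, de Jeu and Tomiyama proved that spectral synthesis holds if and only if the action is free \cite[Theorems~3.13 and~4.19]{DT1}. They built on their work with Svensson \cite{DST}, added further equivalent conditions in \cite{DT2,DT3}, and left the study of individual sets of synthesis as a problem. For general $G$, Bardadyn and Kwa\'sniewski \cite{BK} treat actions that are topologically free on every closed invariant set. They show, for a wide class of Banach algebra crossed products, that the closed ideals then correspond to the invariant open sets. At the other extreme, where $X$ is a point, Feinstein, Kaniuth and Somerset \cite{FKS} extended Malliavin's theorem to virtually abelian and to nilpotent groups, among others. They also found a non-compact, non-discrete group for which it fails. The opposite question, whether $\lone$ detects the ideals of the $C^*$-crossed product, is studied in \cite{AR}.

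In this paper we allow both a general group and non-trivial isotropy. The right invariant is the \emph{essential stabiliser} $H_x$ of a point $x$, which consists of the elements of $G$ that fix all points of the orbit $Gx$ sufficiently close to $x$. For every discrete group, spectral synthesis holds if all $H_x$ are finite (Theorem~\ref{t:sufficiency}). No bound on their orders is needed, and the ordinary stabilisers may be infinite. Our main result, Theorem~\ref{t:main}, states that
\begin{center}
\emph{spectral synthesis holds for $\lone$ if and only if every $H_x$ is finite}
\end{center}
whenever $G$ is abelian, or virtually residually torsion-free nilpotent, or hyperbolic relative to finitely generated groups of the latter kind. This covers the finitely generated groups of polynomial growth, right-angled Artin groups, braid groups, hyperbolic groups, and lattices of real rank one. For $G=\Z$ it is the theorem of de Jeu and Tomiyama. When $X$ is a point, it is a Malliavin theorem for all these groups.

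For abelian $G$ we also treat the ideals one hull at a time. Theorem~\ref{t:transference} says which subsets of $X\times\widehat G$ are hulls, and that a hull is a set of synthesis for $\lone$ exactly when it is one for the commutative algebra $C(X)\widehat\otimes\ell^1(G)$. For $G=\Z$, this reduces the problem left in \cite{DT1} to commutative harmonic analysis.

The necessity in Theorem~\ref{t:main} cannot be extended to all groups. We show that $\ell^1(\SL_\infty(K))$ has only three closed ideals for every infinite field $K$, so that Malliavin's theorem fails for an infinite discrete group. We know of no earlier example of this; purely algebraic group rings with three ideals go back to \cite{BHPS}. Necessity also fails for a polycyclic group. Finally, there are two actions with isomorphic transformation groupoids of which only one has spectral synthesis. Hence no criterion phrased in terms of that groupoid can be valid for all groups. We do not determine exactly for which groups our criterion is necessary; for instance, we do not know this for $\SL_3(\Z)$.

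\smallskip

Several of our tools come from $C^*$-algebra theory. Essential isotropy is used there in \cite{SW,BCS}, the restriction of ideals to isotropy groups in \cite{CN}, and compression by a function of small support in \cite{AS}. The last device also underlies \cite{DT1,BK}. The additional difficulty in $\lone$ is that its norm is not local over $X$, so that errors accumulate when local approximations are glued together. Lemma~\ref{l:localisation} overcomes this as long as only countably many local models occur.

\smallskip

The layout of the paper is the following.

Section~\ref{sec:preliminaries} introduces essential stabilisers, induced ideals and the localisation lemma.

Section~\ref{sec:finite} describes all closed ideals when the essential stabilisers are finite, and Section~\ref{sec:infinite} contains the converse and the main theorem.

Section~\ref{sec:abelian} deals with sets of synthesis for abelian groups, and Section~\ref{sec:examples} with the three examples.

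Appendix~\ref{sec:appendix} verifies the group-theoretical hypothesis of Section~\ref{sec:infinite} for the groups listed above.

\section{Preliminaries}\label{sec:preliminaries}

From now on, $\Sigma$ is an action of a discrete group $G$, with identity $e$, on a non-empty compact Hausdorff space $X$. There are no countability assumptions. Ideals are two-sided. As in \cite{DT1}, a \emph{primitive ideal} is the kernel of a topologically irreducible involutive representation on a Hilbert space. We allow the zero representation and the empty intersection. The kernels of involutive representations are then exactly the intersections of primitive ideals: use direct sums in one direction, and the irreducible representations of the generated $C^*$-algebra in the other.

We use the following classical facts, in which $V$ is a discrete abelian group and $\widehat c(\chi)=\sum_v c_v\chi(v)$ for $c\in\ell^1(V)$.
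\begin{enumerate}
\item[(F1)] An ideal of a unital semisimple regular commutative Banach algebra, such as $\ell^1(V)$, contains all elements whose Gelfand transform vanishes near its hull \cite[Section~5.1]{K}.
\item[(F2)] If $O$ is a neighbourhood of $\chi\in\widehat V$, there is $\phi\in\ell^1(V)$ with $\|\phi\|<2$, $\widehat\phi=1$ near $\chi$, and $\widehat\phi=0$ outside $O$. Finite subsets of $\widehat V$ are sets of synthesis \cite[Theorems~2.6.3 and~7.2.4]{R}.
\item[(F3)] If $V$ is infinite, $\ell^1(V)$ has a closed ideal that is not self-adjoint \cite[Theorem~7.7.1]{R}.
\end{enumerate}

\subsection{The algebra and the essential stabilisers}

The algebra $\lone$ consists of the series $a=\sum_{g\in G}a_g\delta_g$ with $a_g\in C(X)$ and $\|a\|=\sum_g\|a_g\|_\infty<\infty$. Its operations are determined by
\[
\delta_g\delta_h=\delta_{gh},\qquad \delta_gf\delta_g^{-1}=f\circ g^{-1},\qquad \delta_g^*=\delta_g^{-1},\qquad f^*=\bar f\qquad(f\in C(X)).
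\]
It contains $C(X)$ and $\ell^1(G)$, and the finitely supported series form a dense subalgebra $\fs$. Let $G_x$ be the stabiliser of $x\in X$, and put
\[
a[x]=\sum_g a_g(x)\delta_g\in\ell^1(G).
\]
Then $(ab)[x]=\sum_g a_g(x)\delta_g\,b[g^{-1}x]$. In particular,
\begin{equation}\label{e:rows}
(ab)[x]=a[x]\,b[x]\quad\text{if } a[x]\in\ell^1(G_x)\text{ or } b\in\ell^1(G),
\end{equation}
and $(af)_g(x)=a_g(x)f(g^{-1}x)$ for $f\in C(X)$.

\begin{definition}
The \emph{essential stabiliser} $H_x$ of $x\in X$ is the group of all $g\in G$ for which $x$ has a neighbourhood $U$ such that $gy=y$ for all $y\in U\cap Gx$. We put $\Xf=\{x\in X: H_x\text{ is finite}\}$.
\end{definition}

Clearly $H_x\subset G_x$ and $H_{gx}=gH_xg^{-1}$. If $G$ is abelian, then $H_x=G_x$.

\begin{example}
For the action of $\SL_2(\Z)$ on the real projective line, $H_x=\{\pm1\}$ for all $x$. For irrational $\alpha$, the maps $(u,v)\mapsto(u+\alpha,v)$ and $(u,v)\mapsto(u,u+v)$ generate an action of the Heisenberg group on $(\mathbb R/\Z)^2$ for which all $H_x$ are trivial. Indeed, in both cases all orbits are dense, and each element that acts non-trivially has a nowhere dense fixed set. Both actions have points with infinite stabiliser.
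\end{example}

\begin{lemma}\label{l:generic}
Let $x\in\Xf$, let $U$ be a neighbourhood of $x$, and let $F\subset G\setminus H_x$ be finite. Then there is $y\in U\cap Gx$ such that $H_y=H_x$ and $gy\neq y$ for all $g\in F$.
\end{lemma}

\begin{proof}
We may assume that $U$ is open and that $H_x$ fixes $W=U\cap Gx$ pointwise. For $y\in W$, the group $H_y$ contains the finite group $H_x$ and is conjugate to it, so $H_y=H_x$. Consequently, the fixed set in $W$ of each $g\in F$ is closed in $W$ and has empty interior in $W$. Finitely many such sets cannot cover $W$.
\end{proof}

\subsection{Induced ideals}

For a subgroup $L$ of $G$, the restriction $E_L:\ell^1(G)\to\ell^1(L)$ is a contractive $\ell^1(L)$-bimodule map. Fix $x\in X$ and a subgroup $L\subset G_x$. For $s,t\in G$ and $a\in\lone$, put
\[
m_{s,t}(a)=E_L\bigl((\delta_s^{-1}a\delta_t)[x]\bigr)=\sum_{l\in L}a_{slt^{-1}}(sx)\delta_l .
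\]
For a closed ideal $J$ of $\ell^1(L)$, define
\[
\Ind_{x,L}(J)=\{a\in\lone: m_{s,t}(a)\in J\text{ for all }s,t\in G\}.
\]

\begin{lemma}\label{l:induced}\quad
\begin{enumerate}
\item $\Ind_{x,L}(J)$ is a closed ideal of $\lone$, and $m_{s,t}(a^*)=m_{t,s}(a)^*$.
\item An ideal $I$ is contained in $\Ind_{x,L}(J)$ if and only if $E_L(b[x])\in J$ for all $b\in I$.
\item If $J$ is the kernel of an involutive representation, then so is $\Ind_{x,L}(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $\Ind_{x,L}(J)$ is closed and invariant under multiplication by each $\delta_g$ on both sides. Since $L$ fixes $x$, we have $m_{s,t}(faf')=f(sx)f'(tx)m_{s,t}(a)$ for $f,f'\in C(X)$, and $(a^*)_{slt^{-1}}(sx)=\overline{a_{tl^{-1}s^{-1}}(tx)}$. This proves (1). Part (2) is immediate.

For (3), let $J$ be the kernel in $\ell^1(L)$ of a unitary representation $\rho$ on $\mathcal H$. Let $R$ be a set of representatives for $G/L$. On $\ell^2(R,\mathcal H)$, let $G$ act by the representation induced from $\rho$, and let $f\in C(X)$ act on the summand with index $s$ as the scalar $f(sx)$. This defines an involutive representation of $\lone$ in which $a$ has the matrix $(\rho(m_{s,t}(a)))_{s,t\in R}$. Since $m_{sl,tl'}(a)=\delta_l^{-1}m_{s,t}(a)\delta_{l'}$ for $l,l'\in L$, its kernel is $\Ind_{x,L}(J)$.
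\end{proof}

\subsection{Localisation}

For $b\in\lone$ and $Y\subset X$ we have
\begin{equation}\label{e:shrink}
\inf_{U\supset Y\text{ open}}\ \sum_g\sup_U|b_g|=\sum_g\sup_Y|b_g|,
\end{equation}
where a supremum over the empty set is $0$. To see this, apply continuity to finitely many coefficients and estimate the others by their norms. The next lemma replaces the local membership principle of the commutative theory.

\begin{lemma}\label{l:localisation}
Let $M$ be a closed left $C(X)$-submodule of $\lone$, let $a\in\lone$, and let $\mathcal D\subset\lone$ be countable. Suppose that for every $x\in X$ there are $d\in\mathcal D$ and $\psi\in C(X)$ such that
\begin{equation}\label{e:local}
d[x]=a[x],\qquad \psi(x)\neq0,\qquad \psi d\in M.
\end{equation}
Then $a\in M$.
\end{lemma}

\begin{proof}
Write $\mathcal D=\{d_1,d_2,\ldots\}$ and let $\varepsilon>0$. By \eqref{e:shrink}, the set $\{x: d_n[x]=a[x]\}$ has an open neighbourhood $U_n$ with $\sum_g\sup_{U_n}|(a-d_n)_g|<2^{-n}\varepsilon$. Let $V_n$ be the complement of the hull of the ideal $\{\psi:\psi d_n\in M\}$ of $C(X)$. By hypothesis, the open sets $U_n\cap V_n$ cover $X$. Choose a finite partition of unity $(\phi_n)$ with $\supp\phi_n\subset U_n\cap V_n$. Then $\phi_nd_n\in M$ by (F1), and
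\[
\Bigl\|a-\sum_n\phi_nd_n\Bigr\|\leq\sum_n\|\phi_n(a-d_n)\|<\varepsilon .\qedhere
\]
\end{proof}

\section{Spectral synthesis: finite essential stabilisers}\label{sec:finite}

In this section $G$ is arbitrary and $I$ is a closed ideal of $\lone$. We compare $I$ with a smaller and a larger ideal, and use Lemma~\ref{l:localisation} to show that these two coincide.

The smaller one is the closed ideal $I_0=\overline{I\cap\fs}$. To define the larger one, let $x\in\Xf$. Let $\mathcal Q_x$ be the set of minimal central projections $q$ of $\C[H_x]$ such that $\psi q\in I$ for some $\psi\in C(X)$ with $\psi(x)\neq0$. Put
\[
p_x=\sum_{q\in\mathcal Q_x}q,\qquad I^x=\Ind_{x,H_x}\bigl(p_x\C[H_x]\bigr).
\]
Every ideal of $\C[H_x]$ is the kernel of a unitary representation, so $I^x$ is the kernel of an involutive representation by Lemma~\ref{l:induced}. Multiplying finitely many functions, we obtain $\psi_x\in C(X)$ with $\psi_x(x)\neq0$ and $\psi_xp_x\in I$.

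\begin{lemma}\label{l:constant}
Let $x\in\Xf$ and $y\in Gx$. If $H_y=H_x$ and $\psi_x(y)\neq0$, then $\mathcal Q_y=\mathcal Q_x$.
\end{lemma}

\begin{proof}
The hypotheses give $\mathcal Q_x\subset\mathcal Q_y$. Since $\mathcal Q_{gx}=\delta_g\mathcal Q_x\delta_g^{-1}$, these finite sets have the same cardinality.
\end{proof}

\begin{proposition}\label{p:upper}
For all $x\in\Xf$ we have $I\subset I^x$.
\end{proposition}

\begin{proof}
Write $H=H_x$. By \eqref{e:rows}, the set $\{E_H(b[x]):b\in I\}$ is an ideal of $\C[H]$, so it is generated by the minimal central projections it contains. Let $q=E_H(b[x])$, with $b\in I$, be one of these. By Lemma~\ref{l:induced}(2), it suffices to prove that $q\in\mathcal Q_x$.

Put $r=b-q$, so that $r_h(x)=0$ for $h\in H$. Choose a finite set $F\subset G\setminus H$, and an open neighbourhood $U$ of $x$ on which $\psi_x$ has no zeroes, such that
\[
\sum_{g\notin F\cup H}\|r_g\|_\infty<\tfrac12,\qquad \sum_{h\in H}\sup_U|r_h|<\tfrac12 .
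\]
Take $y\in U\cap Gx$ as in Lemma~\ref{l:generic}. Since every element of $F$ moves $y$, there is a continuous $\phi:X\to[0,1]$, supported in $U$ and equal to $1$ near $y$, with $\phi\cdot(\phi\circ g^{-1})=0$ for $g\in F$. The coefficients of $\phi r\phi$ at $F$ vanish, and hence $\|\phi r\phi\|<1$.

The finite group $H$ fixes $y$. Taking the product of the $H$-translates of a function with small support, we find an $H$-invariant $\psi\in C(X)$ with $\psi(y)=1$ and $\psi\phi=\psi$. It commutes with $q$, so $\psi q\phi=\psi q$. Therefore
\[
\psi q\,(1+\phi r\phi)=\psi q\,\phi(q+r)\phi=\psi q\,\phi b\phi\in I .
\]
As $1+\phi r\phi$ is invertible, $\psi q\in I$. Thus $q\in\mathcal Q_y$, and $\mathcal Q_y=\mathcal Q_x$ by Lemma~\ref{l:constant}.
\end{proof}

\begin{proposition}\label{p:models}
Let $a\in\bigcap_{x\in\Xf}I^x$. Then there is a countable set $\mathcal D\subset\lone$ such that, for each $x\in\Xf$, condition \eqref{e:local} holds with $M=I_0$ for some $d\in\mathcal D$ and $\psi\in C(X)$.
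\end{proposition}

\begin{proof}
Let $\Gamma$ be a countable subgroup of $G$ containing $\{g:a_g\neq0\}$. Let $\mathcal D$ consist of the elements $pa$, where $p$ is a central projection of $\C[L]$ for some finite subgroup $L$ of $\Gamma$. This set is countable.

Let $x\in\Xf$ and $L=H_x\cap\Gamma$. The ideal $\C[L]\cap p_x\C[H_x]$ of $\C[L]$ equals $p\,\C[L]$ for a central projection $p$ of $\C[L]$. For $t\in\Gamma$, the element $E_L(a[x]\delta_t)=E_{H_x}(a[x]\delta_t)$ lies in this ideal, because $a\in I^x$. Now
\[
a[x]=\sum_{tL\in\Gamma/L}E_L(a[x]\delta_t)\,\delta_t^{-1},
\]
so $(pa)[x]=p\,a[x]=a[x]$. Moreover, $\psi_xp=\psi_xp_xp\in I\cap\fs$, and hence $\psi_x\,pa\in I_0$.
\end{proof}

\begin{theorem}\label{t:sufficiency}
Let $G$ be any discrete group, and suppose that $H_x$ is finite for all $x\in X$. Then every closed ideal $I$ of $\lone$ satisfies
\[
I=\overline{I\cap\fs}=\bigcap_{x\in X}\Ind_{x,H_x}\bigl(p_x\C[H_x]\bigr).
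\]
In particular, spectral synthesis holds for $\lone$.
\end{theorem}

\begin{proof}
Proposition~\ref{p:upper} gives $I_0\subset I\subset\bigcap_xI^x$. Proposition~\ref{p:models} and Lemma~\ref{l:localisation} give $\bigcap_xI^x\subset I_0$.
\end{proof}

\begin{remark}
All $H_x$ are trivial exactly when no $g\neq e$ fixes a non-empty relatively open subset of a closed invariant set pointwise. In that case $p_x\in\{0,1\}$, and $I$ consists of the elements whose coefficients vanish on $\{x:p_x=0\}$. This is the situation of \cite{BK} and, for $G=\Z$, of \cite[Theorem~3.13]{DT1}.
\end{remark}

\section{Spectral synthesis: infinite essential stabilisers}\label{sec:infinite}

We now induce ideals that are not self-adjoint. Since $\Ind_{x,L}(J)$ imposes conditions along the whole orbit of $x$, it may be self-adjoint although $J$ is not. The following notion gives the control over conjugates that prevents this.

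\begin{definition}\label{d:detectable}
An element $h\in G$ is \emph{detectable} if there are a normal subgroup $N$ of $G$ containing $h$ and a homomorphism $\theta:N\to\Q$ such that $\{\theta(ghg^{-1}):g\in G\}$ is finite and different from $\{0\}$.
\end{definition}

Let $A(\T)\cong\ell^1(\Z)$ be the algebra of absolutely convergent Fourier series. For $f\in A(\T)$ and $n\in\Z$, write $f_n(z)=f(z^n)$.

\begin{lemma}\label{l:dilations}
Let $T\subset\Z$ be finite and let $0\neq n_0\in T$. Then there are $f\in A(\T)$ and a closed ideal $J_0$ of $A(\T)$ such that:
\begin{enumerate}
\item $f_n\in J_0$ for all $n\in T$;
\item $\overline{f_{n_0}}\notin J_0$;
\item $J_0$ contains no non-zero trigonometric polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\zeta\in\T$ of infinite order. The sets $\{z:z^n=\zeta\}$, for $n\in T$, are pairwise disjoint. By compactness, there is a closed arc $W$ with $\zeta$ in its interior and $1\notin W$ such that the sets $W_n=\{z:z^n\in W\}$, for $n\in T$, are pairwise disjoint.

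By (F3), there is $w\in A(\T)$ such that $\bar w$ is not in the closed ideal generated by $w$. Take a finite smooth partition of unity $(u_i)$ on $\T$, each member of which is supported in a rotate of $W$. For some $i$, the function $u_i\bar w$ is not in that ideal either. A rotate $f$ of $u_iw$ is then supported in $W$, and $\bar f$ is not in the closure of $fA(\T)$.

Let $J_0$ be the closed ideal generated by the $f_n$ with $n\in T$. Its elements vanish outside $\bigcup_{n\in T}W_n$, hence near $1$. This gives (1) and (3). Suppose that $\overline{f_{n_0}}\in J_0$. Multiplying by a smooth function that is $1$ on $W_{n_0}$ and $0$ on the other $W_n$, we see that $\overline{f_{n_0}}$ is in the closure of $f_{n_0}A(\T)$. The contraction $C:\sum_kc_kz^k\mapsto\sum_kc_{n_0k}z^k$ of $A(\T)$ satisfies $C(f_{n_0}v)=fC(v)$ and $C(\overline{f_{n_0}})=\bar f$. Hence $\bar f$ is in the closure of $fA(\T)$, a contradiction.
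\end{proof}

\begin{proposition}\label{p:failure}
Let $x\in X$. Suppose that $H_x$ contains an element that is detectable in $G$, or that $G$ is abelian and $H_x$ is infinite. Then $\lone$ has a closed ideal $I$ that is not self-adjoint and in which $I\cap\fs$ is not dense.
\end{proposition}

\begin{proof}
Let $h\in H_x$, $N$ and $\theta$ be as in Definition~\ref{d:detectable}. Composing $\theta$ with a conjugation, we may assume that $\theta(h)\neq0$. Replacing $N$ by the normal closure of $h$ and clearing denominators, we may assume that $\theta(N)\subset\Z$. Apply Lemma~\ref{l:dilations} with $T=\{\theta(s^{-1}hs):s\in G\}$ and $n_0=\theta(h)$. Put $L=N\cap G_x$, let $\theta_*:\ell^1(L)\to A(\T)$ be the contractive involutive homomorphism with $\theta_*(\delta_l)=z^{\theta(l)}$, and set
\[
J=\theta_*^{-1}(J_0),\qquad I=\Ind_{x,L}(J).
\]

If $f=\sum_kc_kz^k$, write $f(g)=\sum_kc_k\delta_{g^k}$ for $g\in G$. Choose a neighbourhood $U$ of $x$ such that $h$ fixes $U\cap Gx$ pointwise, and $\phi\in C(X)$ vanishing outside $U$ with $\phi(x)=1$. For $a=\phi f(h)$ we have
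\[
m_{s,t}(a)=\phi(sx)\,E_L\bigl(f(s^{-1}hs)\,\delta_{s^{-1}t}\bigr).
\]
If $\phi(sx)\neq0$, then $h$ fixes $sx$, so $s^{-1}hs\in L$. In that case $f(s^{-1}hs)\in J$ by Lemma~\ref{l:dilations}(1), and $m_{s,t}(a)=\phi(sx)f(s^{-1}hs)E_L(\delta_{s^{-1}t})\in J$. Hence $a\in I$. On the other hand, $\theta_*(m_{e,e}(a^*))=\overline{f_{n_0}}\notin J_0$, so $a^*\notin I$. By Lemma~\ref{l:dilations}(3), the continuous map $\theta_*\circ m_{e,e}$ vanishes on $I\cap\fs$. It does not vanish at $a$, so $I\cap\fs$ is not dense in $I$.

In an abelian group, every element of infinite order is detectable. It therefore remains to treat the case where $G$ is abelian and $L=G_x$ is an infinite torsion group. Take a closed ideal $J$ of $\ell^1(L)$ that is not self-adjoint, and let $I=\Ind_{x,L}(J)$. For $c\in\ell^1(L)$ we have $m_{s,t}(c)=cE_L(\delta_{s^{-1}t})$. Thus $I\cap\ell^1(L)=J$, and $I$ is not self-adjoint. A finitely supported element of $J$ lies in the group algebra of a finite subgroup, all of whose ideals are self-adjoint, so its adjoint is in $J$. By Lemma~\ref{l:induced}(1), $I\cap\fs$ is self-adjoint, and therefore it is not dense in $I$.
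\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Suppose that $G$ is abelian, or that every infinite subgroup of $G$ contains an element that is detectable in $G$. The latter holds in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ has a residually torsion-free nilpotent subgroup of finite index;
\item[(b)] $G$ is hyperbolic or, more generally, finitely generated and hyperbolic relative to finitely many finitely generated subgroups as in \textup{(a)}.
\end{enumerate}
Then, for every action $\Sigma$ of $G$ on a compact Hausdorff space $X$, the following are equivalent:
\begin{enumerate}
\item spectral synthesis holds for $\lone$;
\item all closed ideals of $\lone$ are intersections of primitive ideals;
\item all closed ideals of $\lone$ are self-adjoint;
\item $I\cap\fs$ is dense in $I$, for all closed ideals $I$ of $\lone$;
\item $H_x$ is finite for all $x\in X$.
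\end{enumerate}
\end{theorem}

\begin{proof}
Cases (a) and (b) are Propositions~\ref{p:nilpotent} and~\ref{p:hyperbolic}. Parts (1) and (2) are always equivalent, and they imply (3). By Proposition~\ref{p:failure}, each of (3) and (4) implies (5). By Theorem~\ref{t:sufficiency}, (5) implies (1) and (4).
\end{proof}

\begin{remark}
Case (a) contains the finitely generated virtually nilpotent groups, which by Gromov's theorem are the finitely generated groups of polynomial growth. It also contains free groups, right-angled Artin groups \cite{DK} and braid groups \cite{FR}. Case (b) contains the lattices in connected simple Lie groups of real rank one with finite centre. For $G=\Z$, condition (5) says that the action is free.
\end{remark}

\section{Sets of spectral synthesis: abelian groups}\label{sec:abelian}

In this section $G$ is abelian. Following \cite{DT1}, for $a\in\lone$ and $I\subset\lone$ we put
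\[
\Fourier a(x,\chi)=\sum_ga_g(x)\chi(g),\qquad \Zeroes(I)=\{(x,\chi)\in X\times\widehat G:\Fourier a(x,\chi)=0\text{ for all }a\in I\}.
\]
A set $S$ is a \emph{set of synthesis for $\lone$} if exactly one closed ideal $I$ has $\Zeroes(I)=S$.

Let $B=C(X)\widehat\otimes\ell^1(G)$ be the Banach space $\lone$ with the untwisted convolution product, which does not depend on the action. It is a semisimple regular commutative Banach algebra, with spectrum $X\times\widehat G$ and Gelfand transform $\Fourier$. We continue to write all products in $\lone$. The closed ideals of $B$ are then the closed subspaces that are invariant under left multiplication by $C(X)$ and right multiplication by all $\delta_g$. In particular, every closed ideal of $\lone$ is a closed ideal of $B$.

For $S\subset X\times\widehat G$, let $k(S)$ consist of all $a$ with $\Fourier a=0$ on $S$, and let $j(S)$ be the closure of the set of all $a$ with $\Fourier a=0$ near $S$. For closed $S$, these are the largest and the smallest closed ideal of $B$ with hull $S$. Write $S_x=\{\chi:(x,\chi)\in S\}$. We call $S$ \emph{saturated} if $S_{gx}=S_x=S_xG_x^\perp$ for all $g\in G$ and $x\in X$. Finally, put
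\[
P_{x,\chi}=\Ind_{x,G_x}\bigl(\{c\in\ell^1(G_x):\widehat c(\chi)=0\}\bigr).
\]
The next lemma extends \cite[Propositions~4.8 and~4.9]{DT1}, by the same method.

\begin{lemma}\label{l:points}\quad
\begin{enumerate}
\item For $c\in\ell^1(G)$, the transform $\widehat c$ vanishes on $\chi G_x^\perp$ if and only if $\sum_{g\in tG_x}c_g\chi(g)=0$ for all $t\in G$.
\item $P_{x,\chi}=k(Gx\times\chi G_x^\perp)$.
\item If $I$ is an ideal of $\lone$, then $(x,\chi)\in\Zeroes(I)$ if and only if $I\subset P_{x,\chi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the injectivity of the Fourier transform on $\ell^1(G/G_x)$. Applying it to $a[sx]$, for all $s\in G$, gives (2), and hence one direction of (3). Conversely, let $(x,\chi)\in\Zeroes(I)$ and $b\in I$. For a finite set $F\subset G\setminus G_x$, choose a continuous $f:X\to[0,1]$ with $f(x)=1$ and $f(g^{-1}x)=0$ for $g\in F$. Then
\[
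0=\Fourier(bf)(x,\chi)=\sum_gb_g(x)f(g^{-1}x)\chi(g).
\]
Letting $F$ increase, we get $\sum_{g\in G_x}b_g(x)\chi(g)=0$. Now use Lemma~\ref{l:induced}(2).
\end{proof}

\begin{proposition}\label{p:minimal}
If $S$ is closed and saturated, then $j(S)$ is an ideal of $\lone$.
\end{proposition}

\begin{proof}
We know that $j(S)$ is a closed ideal of $B$. It is invariant under left multiplication by $\delta_g$, since $\Fourier(\delta_ga)(x,\chi)=\chi(g)\Fourier a(g^{-1}x,\chi)$. It remains to show that $af\in j(S)$ if $f\in C(X)$ and $\Fourier a$ vanishes near $S$.

Let $\Gamma$ be a countable subgroup containing $\{g:a_g\neq0\}$. The space $\widehat\Gamma$ is compact and metrisable, and $\ell^1(\Gamma)$ is regular. Hence there is a countable set $\mathcal C\subset\ell^1(\Gamma)$ such that, for any two disjoint compact subsets of $\widehat\Gamma$, some $c\in\mathcal C$ has $\widehat c=1$ on the first and $\widehat c=0$ near the second. We apply Lemma~\ref{l:localisation} to $af$, with $M=j(S)$ and $\mathcal D=\{afc:c\in\mathcal C\}$.

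Fix $x\in X$, and let $Y\subset\widehat G$ be the product of $G_x^\perp$ and the support of $\Fourier a(x,\cdot)$. This set is compact and $\Gamma^\perp$-invariant. It is disjoint from $S_x$, because $S$ is saturated. The function $g\mapsto f(g^{-1}x)$ is constant on the cosets of $G_x$, so Lemma~\ref{l:points}(1) shows that $\Fourier(af)(x,\cdot)$ vanishes outside $Y$.

The images of $Y$ and $S_x$ in $\widehat\Gamma=\widehat G/\Gamma^\perp$ are disjoint. Thus there is $c\in\mathcal C$ whose transform, as a function on $\widehat G$, is $1$ on $Y$ and $0$ near $S_x$. Then $(afc)[x]=(af)[x]$. The compact set $\{x\}\times\supp\widehat c$ misses $S$, so there is $\psi\in C(X)$ with $\psi(x)=1$ such that $\supp\psi\times\supp\widehat c$ misses $S$. This set contains the support of $\Fourier(\psi afc)$. Hence $\psi afc\in j(S)$, and \eqref{e:local} holds.
\end{proof}

\begin{theorem}\label{t:transference}
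Let $G$ be abelian. The sets $\Zeroes(I)$, for $I$ a closed ideal of $\lone$, are exactly the closed saturated subsets of $X\times\widehat G$. For such a set $S$, the smallest and the largest closed ideal $I$ of $\lone$ with $\Zeroes(I)=S$ are $j(S)$ and $k(S)$, and $k(S)$ is the kernel of an involutive representation. Consequently, the following are equivalent:
\begin{enumerate}
\item $S$ is a set of synthesis for $\lone$;
\item $S$ is a set of synthesis for the commutative algebra $C(X)\widehat\otimes\ell^1(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $\Zeroes(I)$ is closed, and it is saturated by Lemma~\ref{l:points}. Let $S$ be closed and saturated. Then $k(S)=\bigcap_{(x,\chi)\in S}P_{x,\chi}$, which is the kernel of an involutive representation by Lemma~\ref{l:induced}. By Proposition~\ref{p:minimal}, $j(S)$ is also a closed ideal of $\lone$. Both have hull $S$. Any closed ideal of $\lone$ with hull $S$ is a closed ideal of $B$, and so lies between them. Thus (1) and (2) both say that $j(S)=k(S)$.
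\end{proof}

The following consequence applies, for instance, to every subshift over $\Z$.

\begin{corollary}
Let $G$ be abelian and let $S$ be closed and saturated. Suppose that only countably many points $x$ have infinite stabiliser, and that for each of them $S_x$ is a set of synthesis for $\ell^1(G)$. Then $S$ is a set of synthesis for $\lone$.
\end{corollary}

\begin{proof}
Let $I=j(S)$ and $a\in k(S)$. For $x\in\Xf$, the ideal $I^x$ is an intersection of ideals $P_{x,\chi}$. These contain $I$ by Proposition~\ref{p:upper}, so they contain $a$ by Lemma~\ref{l:points}. Proposition~\ref{p:models} now provides a countable set $\mathcal D$ that serves for all $x\in\Xf$.

For $x\notin\Xf$, the set $I[x]=\{b[x]:b\in I\}$ is an ideal of $\ell^1(G)$ with hull $S_x$. Multiplying on the left by a function of small support and using \eqref{e:shrink}, we see that each $c\in I[x]$ has a preimage in $I$ of norm at most $2\|c\|$. Hence $I[x]$ is complete, and so closed. By hypothesis, $a[x]=d[x]$ for some $d\in I$. Add these countably many $d$ to $\mathcal D$ and apply Lemma~\ref{l:localisation} with $M=I$.
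\end{proof}

\section{Spectral synthesis: three exceptional systems}\label{sec:examples}

In each of the following systems spectral synthesis holds, although all essential stabilisers are infinite.

\subsection{An infinite group}

Let $K$ be an infinite field, and let $\SL_\infty(K)$ be the union of the groups $\SL_n(K)$, embedded as upper left corners.

\begin{theorem}\label{t:SL}
For $G=\SL_\infty(K)$, the only closed ideals of $\ell^1(G)$ are $\{0\}$, the augmentation ideal $\{a:\sum_ga_g=0\}$, and $\ell^1(G)$. Hence spectral synthesis holds for $\ell^1(G)$.
\end{theorem}

\begin{proof}
Let $I\neq\{0\}$ be a closed ideal, and choose $1+r\in I$ with $r_e=0$. Choose a finite set $F\subset G\setminus\{e\}$ with $\sum_{g\notin F}|r_g|<1/4$, and $n\geq2$ with $F\subset\SL_n(K)$. The matrices $\left(\begin{smallmatrix}1_n&v\\0&1\end{smallmatrix}\right)$ form a subgroup $V\cong K^n$, on which conjugation by $\SL_n(K)$ is the standard linear action. The hull $Y\subset\widehat V$ of $I\cap\ell^1(V)$ is invariant under the dual action.

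Suppose that $Y$ contains a character $\chi\neq1$. The largest $K$-subspace $W$ contained in $\ker\chi$ is proper, and $\chi\circ g=\chi$ if and only if $(g-1)V\subset W$. Since $K$ is infinite, some hyperplane contains none of the non-zero subspaces $(g-1)V$ with $g\in F$. As $\SL_n(K)$ is transitive on hyperplanes, we may replace $\chi$ by a translate for which $W$ lies in this hyperplane. Then $\chi\circ g\neq\chi$ for all $g\in F$.

By (F2), there is $\phi\in\ell^1(V)$ with $\|\phi\|<2$ and $\widehat\phi=1$ near $\chi$, and with $\widehat\phi$ of such small support that $\phi\delta_g\phi=0$ for $g\in F$. Thus $\|\phi r\phi\|<1$. Choose $\psi\in\ell^1(V)$ with $\widehat\psi(\chi)=1$ and $\psi\phi=\psi$. Then $\psi(1+\phi r\phi)=\psi\phi(1+r)\phi\in I$. Hence $\psi\in I$, which contradicts $\chi\in Y$.

Therefore $Y\subset\{1\}$, and (F2) gives $\delta_v-1\in I$ for all $v\in V$. The normal subgroup $\{g:\delta_g-1\in I\}$ contains $V$, hence all elementary matrices, and so it equals $G$. Thus $I$ contains the augmentation ideal. The three ideals are the kernels of the regular, the trivial and the zero representation.
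\end{proof}

\subsection{A polycyclic group}

Let $V\cong\Z^3$ be the ring of integers of a totally real cubic field, and let $\Lambda\cong\Z^2$ be its group of totally positive units. We use the following case of Berend's theorem \cite{Be}: a proper closed subset of $\widehat V$ that is invariant under a subgroup of finite index in $\Lambda$ is finite. Let $X\cong\Z_2^2$ be the $2$-adic completion of $\Lambda$. The group $G=V\rtimes\Lambda$ acts on $X$ through the translation action of $\Lambda$, and $H_x=V$ for all $x$.

\begin{proposition}\label{p:polycyclic}
Spectral synthesis holds for this action.
\end{proposition}

\begin{proof}
The zero ideal equals $\bigcap_x\Ind_{x,\{e\}}(\{0\})$, so it is the kernel of an involutive representation. Let $I\neq\{0\}$ be a closed ideal, and choose $a\in I$ with $a_e\neq0$. Let $\Lambda_n$ be the group of $2^n$-th powers in $\Lambda$, and let $\mathcal U_n$ be the finite partition of $X$ into cosets of its closure. Then $\sum_{U\in\mathcal U_n}1_Ua1_U=\sum_{g\in V\Lambda_n}a_g\delta_g$, which tends to $\sum_{g\in V}a_g\delta_g$. So $I$ has non-zero intersection with the commutative algebra $C(X)\widehat\otimes\ell^1(V)$. The hull $Y\subset X\times\widehat V$ of this intersection is proper, closed and $\Lambda$-invariant.

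For some $n$ and $U\in\mathcal U_n$, the projection of $Y\cap(U\times\widehat V)$ to $\widehat V$ is a proper subset. It is closed and $\Lambda_n$-invariant, hence finite. Since $\Lambda$ is transitive on $\mathcal U_n$, the projection of $Y$ is finite too. Each of its points is fixed by some $u\neq1$ in $\Lambda$, and so is trivial on the subgroup $(u-1)V$ of finite index. Thus $Y\subset X\times(mV)^\perp$ for some $m\geq1$.

By (F1) and (F2), $\delta_v-1\in I$ for all $v\in mV$. Hence $I$ is the preimage of a closed ideal of $\ell^1(G/mV,C(X))$. The group $G/mV$ acts with finite stabilisers, so Theorem~\ref{t:sufficiency} applies.
\end{proof}

\subsection{Two actions with the same groupoid}

Choose odd integers $m_k\geq3$ with $m_{n+1}\geq n\prod_{k\leq n}(1+m_k)$ for all $n\geq1$. Let $D_k$ be the dihedral group of the maps $y\mapsto\pm y+t$ of $X_k=\Z/m_k\Z$, and let $X=\prod_kX_k$. Let $\Sigma$ be the coordinatewise action of $G=\bigoplus_kD_k$ on $X$. Let $\Sigma'$ be the action of the abelian group $(\bigoplus_kX_k)\times(\bigoplus_k\{\pm1\})$ on $X$ in which the first factor acts by translation and the second acts trivially.

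\begin{theorem}\label{t:groupoid}
The transformation groupoids of $\Sigma$ and $\Sigma'$ are isomorphic as topological groupoids. Spectral synthesis holds for $\lone$ and fails for $\ell^1(\Sigma')$.
\end{theorem}

\begin{proof}
Let $\sgn:G\to\bigoplus_k\{\pm1\}$ record the signs. Given $x$, an element $g$ is determined by $gx$ and $\sgn g$. Hence $(g,x)\mapsto((gx-x,\sgn g),x)$ is an isomorphism of groupoids. It is a homeomorphism, since the group components of this map and of its inverse are locally constant. Spectral synthesis fails for $\ell^1(\Sigma')$ by Theorem~\ref{t:main}.

We turn to $\lone$. Regard $\omega\in\Omega=\prod_k\{\pm1\}$ as the character of $G$ with value $\omega_k$ on the reflections of $D_k$. By restriction, $\Omega$ is the dual of each $G_x$. The ideal $P_\omega=\bigcap_x\Ind_{x,G_x}(\{c:\widehat c(\omega)=0\})$ is the kernel of an involutive representation, and it consists of all $a$ such that
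\begin{equation}\label{e:Pomega}
\sum_{g:\,gy=x}\omega(g)a_g(x)=0\qquad(x,y\in X).
\end{equation}
For $y\in X_k$, let $s_y\in D_k$ be the reflection that fixes $y$. Put
\[
z_k=\sum_{y\in X_k}1_{\{x:\,x_k=y\}}\delta_{s_y},\qquad q_{n,\omega}=\prod_{k\leq n}\tfrac12(1+\omega_kz_k).
\]
Each $z_k$ is central, with $z_k^2=1$ and $\|z_k\|=m_k$. For fixed $n$, the $q_{n,\omega}$ are therefore $2^n$ central idempotents with sum $1$, each of norm at most $2^{-n}m_{n+1}/n$. We call them the idempotents of level $n$.

Let $I$ be a closed ideal and let $\Omega_I=\{\omega:I\subset P_\omega\}$. We claim that, if $\omega\notin\Omega_I$, then $q_{n,\omega}\in I$ for some $n$. By Lemma~\ref{l:induced}(2), there is $x$ such that $\omega$ is not in the hull of the ideal $\{E_{G_x}(b[x]):b\in I\}$ of $\ell^1(G_x)$. The transforms of the elements $q_{n,\omega}[x]\in\ell^1(G_x)$ are the indicator functions of a neighbourhood base of $\omega$. By (F1), there are $q=q_{n,\omega}$ and $b\in I$ with $E_{G_x}(b[x])=q[x]$. Then $r=b-q$ satisfies $r_g(x)=0$ for $g\in G_x$. As a cylinder set $U$ shrinks to $x$, each coefficient of $1_Ur1_U$ tends to $0$, so eventually $\|1_Ur1_U\|<1$. From $1_Uq(1+1_Ur1_U)=1_Uqb1_U\in I$ we get $1_Uq\in I$. Finitely many translates of $U$ partition $X$, so $q\in I$, as claimed.

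An idempotent of level $n$ is the sum of two of level $n+1$. If it is not in $I$, then one of these two is not in $I$, and so on. By the claim, each idempotent of level $n$ therefore either lies in $I$ or equals $q_{n,\omega}$ for some $\omega\in\Omega_I$.

Now let $a\in\bigcap_{\omega\in\Omega_I}P_\omega$; we must show that $a\in I$. Split $G=D_{\leq n}\times D_{>n}$ and $x=(u,v)$ after the $n$-th coordinate, and let $dv$ be normalised Haar measure. Let $A_n$ be the algebra of elements supported on $D_{\leq n}$ whose coefficients depend only on $u$. Define $\Phi_na$ and $\Phi_{n,\omega}a$ in $A_n$ by
\[
(\Phi_na)_g(u)=\int a_g(u,v)\,dv,\qquad (\Phi_{n,\omega}a)_g(u)=\sum_{h\in D_{>n}}\omega(h)\int_{\{v:\,hv=v\}}a_{gh}(u,v)\,dv .
\]
The $\Phi_n$ are contractive projections onto the $A_n$, whose union is dense, so $\Phi_na\to a$. The fixed set of any $h\neq e$ in $D_{>n}$ has measure at most $1/m_{n+1}$, so
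\[
\|\Phi_na-\Phi_{n,\omega}a\|\leq\|a\|/m_{n+1}.
\]

Let $\omega\in\Omega_I$. Integrating \eqref{e:Pomega} over $v$, with $x=(u,v)$ and $y=(u',v)$, shows that $b=\Phi_{n,\omega}a$ also satisfies \eqref{e:Pomega}. Hence, for $g\in D_{\leq n}$,
\[
(q_{n,\omega}b)_g(x)=2^{-n}\sum_{l\in G_x\cap D_{\leq n}}\omega(l)b_{lg}(x)=0 .
\]
It follows that $\|q_{n,\omega}\Phi_na\|=\|q_{n,\omega}(\Phi_na-b)\|\leq2^{-n}\|a\|/n$. Summing over the idempotents of level $n$ that are not in $I$, we find that the distance from $\Phi_na$ to $I$ is at most $\|a\|/n$. Thus $a\in I$.
\end{proof}

\appendix

\section{Detectable elements: group-theoretical background}\label{sec:appendix}

Here we verify cases (a) and (b) of Theorem~\ref{t:main}.

\begin{proposition}\label{p:nilpotent}
If $G$ has a residually torsion-free nilpotent subgroup $G_0$ of finite index, then every infinite subgroup of $G$ contains a detectable element.
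\end{proposition}

\begin{proof}
We may assume that $G_0$ is normal. For $k\geq0$, let $N_k$ be the intersection of the kernels of all homomorphisms from $G_0$ to torsion-free nilpotent groups of class at most $k$. These subgroups are normal in $G$, with $N_0=G_0$ and $\bigcap_kN_k=\{e\}$. The quotient of a torsion-free nilpotent group by its centre is torsion-free. Hence $N_k/N_{k+1}$ is a torsion-free central subgroup of $G_0/N_{k+1}$.

An infinite subgroup of $G$ contains an element $h\neq e$ of $G_0$, say $h\in N_k\setminus N_{k+1}$. Choose a homomorphism $\theta:N_k\to N_k/N_{k+1}\to\Q$ with $\theta(h)\neq0$. It is invariant under conjugation by $G_0$, so it takes at most $[G:G_0]$ values on the conjugacy class of $h$.
\end{proof}

For hyperbolically embedded subgroups we refer to \cite{DGO}. We need the following theorem of Sun \cite{S}. If $P$ is hyperbolically embedded in $G$, then there is a finite set $F\subset P\setminus\{e\}$ with this property: for every normal subgroup $N$ of $P$ that misses $F$, the normal closure $\widetilde N$ of $N$ in $G$ is the free product of the groups $tNt^{-1}$, where $t$ runs through a suitable left transversal $R$ of $P\widetilde N$ in $G$.

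\begin{lemma}\label{l:embedded}
Let $P$ be residually finite and hyperbolically embedded in $G$. If $h\in P$ is detectable in $P$, then a power of $h$ is detectable in $G$.
\end{lemma}

\begin{proof}
Take $N\subset P$ and $\theta$ as in Definition~\ref{d:detectable}. Intersect $N$ with a normal subgroup of finite index in $P$ that misses $F$, and replace $h$ by a positive power that lies in this intersection. We may thus assume that $N$ misses $F$. Define a homomorphism $\Theta:\widetilde N\to\Q$ on the free factors by $\Theta(tnt^{-1})=\theta(n)$. Every $g\in G$ can be written as $g=wtp$ with $w\in\widetilde N$, $t\in R$ and $p\in P$, and then $\Theta(ghg^{-1})=\theta(php^{-1})$. So the values of $\Theta$ on the conjugacy class of $h$ in $G$ are those of $\theta$ on its conjugacy class in $P$.
\end{proof}

\begin{proposition}\label{p:hyperbolic}
Let $G$ be finitely generated and hyperbolic relative to a finite, possibly empty, family of finitely generated virtually residually torsion-free nilpotent subgroups. Then every infinite subgroup of $G$ contains a detectable element.
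\end{proposition}

\begin{proof}
An infinite subgroup $H$ of $G$ is conjugate into a peripheral subgroup or contains a loxodromic element \cite{Bo,T}. The peripheral subgroups are hyperbolically embedded, and every loxodromic element lies in a hyperbolically embedded virtually cyclic subgroup \cite{O,DGO}. After conjugation, $H$ therefore has infinite intersection with a hyperbolically embedded subgroup $P$ that is finitely generated and virtually residually torsion-free nilpotent. Such a group $P$ is residually finite. Apply Proposition~\ref{p:nilpotent} to the subgroup $H\cap P$ of $P$, and then Lemma~\ref{l:embedded}.
\end{proof}

\end{document}
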